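# Sharp thresholds for height, width and bounded packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable subgroups, and more generally Morse subgroups, are known to have finite height, finite width and bounded packing. These hypotheses constrain quasigeodesics of every quality. We show that one multiplicative constant $Q$ suffices, and we find the thresholds: $Q>1$ gives finite height, and $Q>2$ gives finite width and bounded packing. Both thresholds are sharp. The main tool is a coarse Helly theorem in arbitrary geodesic spaces, whose radius is linear in the pairwise distances and independent of the number of sets. It gives an exponential bound on the packing function.

## 1. Introduction

Let $\mathcal H=\{H_1,\dots,H_l\}$ be subgroups of a finitely generated group $G$. The stabilizer of a coset $gH_i$ is $gH_ig^{-1}$. Consider finite families of distinct left cosets of members of $\mathcal H$.

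- The *height* of $\mathcal H$ is the supremum of the sizes of families whose stabilizers have infinite common intersection.
- The *width* is the supremum of the sizes of families whose stabilizers have pairwise infinite intersections.
- $\operatorname{Pack}(D)$ is the supremum of the sizes of families whose members are pairwise at distance at most $D$. The collection has *bounded packing* if this is finite for every $D$.

Distances between sets are always infimal distances.

### Previous results

Quasiconvex subgroups of hyperbolic groups have finite height, finite width and bounded packing [GMRS, HW]. Antolín, Mj, Sisto and Taylor proved the same for stable subgroups of any finitely generated group [AMST, Theorem 1.1]. The strongest extension we know for arbitrary ambient groups is due to Tran [Tr, Theorem 1.2(3)]. It covers *Morse*, or strongly quasiconvex, subgroups: those $H$ such that, for all $(K,C)$, the $(K,C)$-quasigeodesics with endpoints in $H$ stay within a bounded distance of $H$. Neither theorem gives a rate for $\operatorname{Pack}(D)$.

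A coarse Helly theorem says that pairwise close sets all come close to one point. Such theorems are known for quasiconvex sets in hyperbolic spaces [NR, CDV] and for hierarchically quasiconvex sets in hierarchically hyperbolic spaces [HHP]. For cosets of stable subgroups there is [AMST, Proposition 6.3]. Its proof uses bounded packing and obtains the radius by induction on the number of cosets.

### New results

Let $X$ be a geodesic metric space, and write $N_r(Y)=\{x:d(x,Y)\le r\}$. All paths are rectifiable and parametrized by arc length, and $|p|$ denotes the length of $p$.

**Definition.** Let $Q\ge1$ and $M>0$. A path is *$Q$-efficient* if each subpath $\sigma$, with endpoints $u,v$, satisfies
$$|\sigma|\le Q\,d(u,v)+1.$$
A nonempty set $Y\subset X$ is *$(Q,M)$-Morse* if every $Q$-efficient path with endpoints in $Y$ lies in $N_M(Y)$. Its *Morse exponent* $\mu(Y)$ is the supremum of those $Q$ for which some such $M$ exists.

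This is a version for subsets of the weak Morse property of [DSZ]. A $Q$-efficient path is a $(Q,1)$-quasigeodesic, so stable and Morse subgroups have $\mu=\infty$.

For $Q>2$ put
$$R(D)=D+\frac{13D}{Q-2}+210\Big(\frac{Q}{Q-2}\Big)^2M .$$

**Theorem A (coarse Helly theorem).** *Let $X$ be any geodesic space and let $Q>2$. If finitely many $(Q,M)$-Morse subsets of $X$ are pairwise at distance at most $D$, then some point of $X$ is within $R(D)$ of all of them.*

*For $Q\le2$ there is no such bound, even for three sets. For each $Q>2$, the constant $13$ cannot be replaced by a constant smaller than $3/2$.*

We state the result for groups in the setting of proper actions. Let $G$ act by isometries on $X$, fix $o\in X$, and assume that $\{g:d(o,go)\le r\}$ is finite for all $r$. Then
$$\beta(r)=\sup_{x\in X}\#\{g\in G:d(x,go)\le r\}$$
is finite. We measure distances between cosets, and Morse properties of subgroups, using their orbits of $o$. The main case is a Cayley graph with $o=1$, where $\beta(r)$ is at most the size of a ball of radius $r+1$ in $G$.

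**Theorem B.** *Suppose that $H_1,\dots,H_l\le G$ are $(Q,M)$-Morse.*

1. *If $Q>1$, the height of $\mathcal H$ is at most $l\beta(M)$.*
2. *If $Q>2$, the width of $\mathcal H$ is at most $l\beta(R(2M))$, and $\operatorname{Pack}(D)\le l\beta(R(D))$ for all $D$.*
3. *If the $H_i$ are Morse, then $\operatorname{Pack}(D)\le l\beta(D+o(D))$.*

Parts (1) and (2) contain the theorems of [AMST] and [Tr] quoted above. In a Cayley graph, (2) bounds the packing function by an exponential, and (3) bounds its exponential growth rate by that of $G$. To our knowledge these bounds are new even for stable subgroups. Exponential growth does occur: take the cosets of a cyclic subgroup of $F_2$ that meet a ball of radius $D/2$.

The exponent $\mu$ depends on the action, but one suitable action is enough. Height and width are algebraic, and bounded packing in $X$ implies bounded packing in any word metric because the orbit map is Lipschitz.

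**Theorem C (sharpness).** *The following occur in Cayley graphs of finitely generated groups.*

1. *A subgroup with $\mu=1$ and infinite height.*
2. *A free subgroup of rank four with $\mu=2$ that has finite height and infinite width, and does not have bounded packing.*
3. *For each integer $k\ge3$, a free subgroup of rank two with $\mu=k-1$.*

So the conditions $\mu>1$ and $\mu>2$ cannot be relaxed to $\mu\ge1$ and $\mu\ge2$. The subgroups in (3) with $k\ge4$ satisfy the hypothesis of Theorem B(2) but are not Morse, so Tran's theorem does not apply to them. We do not decide whether a subgroup that is $(2,M)$-Morse must have finite width or bounded packing.

## 2. A length inequality

Fix $M$. For a path $p$, let $\operatorname{in}_Y(p)$ be the length that $p$ spends in $N_M(Y)$, and let $\operatorname{out}_Y(p)=|p|-\operatorname{in}_Y(p)$. The following lemma is a quantitative relative of the recurrence property of Morse geodesics [DMS, ADT]. It loses nothing in the constant $Q$.

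**Lemma 1.** *If $Y$ is $(Q,M)$-Morse and $p$ is any path from $x$ to $x'$, then*
$$d(x,x')\le \operatorname{in}_Y(p)+\frac{\operatorname{out}_Y(p)}{Q}+2d(x,Y)+2d(x',Y).$$

*Proof.* Put $\lambda(p)=\operatorname{in}_Y(p)+\operatorname{out}_Y(p)/Q$. This is additive under concatenation, and $|p|/Q\le\lambda(p)\le|p|$.

Suppose first that $x,x'\in Y$. Let $0<\varepsilon\le1/Q$, and choose a path $p_0$ from $x$ to $x'$ that minimizes $\lambda$ to within $\varepsilon$. Let $\sigma$ be a subpath of $p_0$ with endpoints $u,v$. Since $\sigma$ could be replaced by a geodesic, $\lambda(\sigma)\le d(u,v)+\varepsilon$. Hence $|\sigma|\le Qd(u,v)+1$. So $p_0$ is $Q$-efficient and lies in $N_M(Y)$. Therefore
$$d(x,x')\le|p_0|=\lambda(p_0)\le\lambda(p)+\varepsilon .$$
Letting $\varepsilon\to0$ proves this case.

In general, extend $p$ by geodesics to points $y,y'\in Y$. The first case gives $d(y,y')\le\lambda(p)+d(x,y)+d(x',y')$. Apply the triangle inequality and take the infimum over $y,y'$. ∎

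**Lemma 2.** *Let $Y$ be $(Q,M)$-Morse with $Q>1$, and let $\gamma$ be a geodesic from $x$ to $x'$.*

(a) $\operatorname{out}_Y(\gamma)\le\frac{2Q}{Q-1}\big(d(x,Y)+d(x',Y)\big)$.

(b) *If $Q\ge2$ and $x,x'\in N_M(Y)$, then $\gamma\subset N_{5M}(Y)$.*

*Proof.* For (a), substitute $d(x,x')=\operatorname{in}_Y(\gamma)+\operatorname{out}_Y(\gamma)$ in Lemma 1. In case (b) this gives $\operatorname{out}_Y(\gamma)\le8M$, so every point of $\gamma$ is within $4M$ of $N_M(Y)$. ∎

## 3. Proof of Theorem A

In Lemmas 3–5 we assume $Q>2$, and $Y,T$ denote $(Q,M)$-Morse sets. Put
$$\kappa=\frac{Q}{Q-2}>1.$$

**Lemma 3.** *Let $D\ge\max\{d(Y,T),5M\}$. Let $\pi$ be a path from $y\in N_M(Y)$ to $t\in N_M(T)$ with $\operatorname{in}_Y(\pi)\le M$ and $\operatorname{in}_T(\pi)\le M$. Then*
$$\max\{d(y,T),\,d(t,Y)\}\le D+\frac{|\pi|+D}{Q-1}+10M .$$

*Proof.* Fix $E>D$ and consider the nonempty sets
$$U=\{u\in N_M(Y):d(u,T)<E\},\qquad V=\{v\in N_M(T):d(v,Y)<E\}.$$
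Put $b=d(y,U)$ and $c=d(t,V)$.

Take $u\in U$ and $t_0\in T$ with $d(u,t_0)<E$. Follow a geodesic $[y,u]$ and then a geodesic $[u,t_0]$, stopping at the first point $v$ that lies in $N_M(T)$. Call the resulting path $\sigma$.

We claim that $v\in V$. If we stop on $[y,u]$, then $d(v,Y)\le5M<E$ by Lemma 2(b). Otherwise $v\in[u,t_0]$ and $d(v,T)=M$. Then $d(u,v)<E-M$, and again $d(v,Y)<E$.

The path $\pi^{-1}\sigma$ joins $t$ to $v$. It has length at most $|\pi|+d(y,u)+E$, and it spends length at most $M$ in $N_M(T)$. Apply Lemma 1 for $T$ and take the infimum over $u$:
$$c\le\frac{|\pi|+b+E}{Q}+5M .$$
By symmetry, the same inequality holds with $b$ and $c$ exchanged. Since $Q/(Q-1)\le2$, it follows that
$$\max\{b,c\}\le\frac{|\pi|+E}{Q-1}+10M .$$
Finally, $d(y,T)\le b+E$ and $d(t,Y)\le c+E$. Let $E\to D$. ∎

Nearest points need not exist in $X$, so we use a substitute. An *approach* from $z$ to $T$ is a geodesic $[z,t]$ of length at most $d(z,T)$ that meets $N_M(T)$ exactly in its endpoint $t$.

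Approaches exist. If $z\in N_M(T)$, take the constant path. Otherwise take a geodesic from $z$ to $T$ of length at most $d(z,T)+M$, and stop when it first meets $N_M(T)$. By the triangle inequality, an approach has length at least $d(z,T)-M$, and each of its terminal segments is again an approach.

**Lemma 4.** *Let $D\ge\max\{d(Y,T),5M\}$, and let $\gamma=[z,t]$ be an approach to $T$.*

(a) *If $d(z,Y)\le d(z,T)$, then*
$$d(t,Y)\le D+\frac{2d(z,T)+D}{Q-1}+10M .$$

(b) *If $\gamma\setminus\{z\}$ misses $N_M(Y)$, then $d(z,T)\le\kappa\big(d(z,Y)+D+10M\big)$.*

*Proof.* Put $s=d(z,Y)$ and $a=d(z,T)$. Part (b) is trivial if $s>a$, so assume $s\le a$.

Suppose that $\gamma\setminus\{z\}$ meets $N_M(Y)$. Let $y$ be the last point of $\gamma$ in $N_M(Y)$. Lemma 3, applied to the segment $[y,t]$, gives (a).

Now suppose that $\gamma\setminus\{z\}$ misses $N_M(Y)$. Choose an approach $[z,y]$ to $Y$. It has length at most $s\le a$, and any of its points in $N_M(T)$ is at distance at least $a-M$ from $z$. So $\operatorname{in}_T([z,y])\le M$. Thus Lemma 3 applies to $\pi=[y,z]\gamma$, which has length at most $s+a$. This gives (a). It also gives
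$$a\le s+d(y,T)\le s+D+\frac{s+a+D}{Q-1}+10M .$$
Rearranging, $(Q-2)a\le Q(s+D)+10(Q-1)M$, which implies (b). ∎

The next lemma produces one point that is close to many sets at once. The resulting error $5M$ depends on neither $s$ nor $D$. This is why errors do not accumulate as the number of sets grows.

**Lemma 5.** *Let $D\ge5M$ and $s\ge0$, and suppose that*
$$d(z,T)>\kappa(4s+D+16M).$$
*Then there is a point $x$ with $d(x,T)\le\kappa(D+12M)$ such that $d(x,Y)\le5M$ for every $(Q,M)$-Morse set $Y$ satisfying $d(Y,T)\le D$ and $d(z,Y)\le s$.*

*Proof.* Let $\gamma=[z,t]$ be an approach to $T$, and put $\rho=\kappa(D+11M)$. Then
$$|\gamma|\ge d(z,T)-M>\rho+4(s+M).$$
Let $x\in\gamma$ be the point at distance $\rho$ from $t$. Then $d(x,T)\le\kappa(D+12M)$ and $d(z,x)>4(s+M)$.

Let $Y$ be as in the statement. By Lemma 4(b), $\gamma$ meets $N_M(Y)$. Let $y$ be its last point there. Lemma 4(b), applied to the approach $[y,t]$, gives $d(y,t)\le d(y,T)\le\rho$. Hence $x$ lies on the segment $[z,y]$ of $\gamma$.

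By Lemma 2(a), $\operatorname{out}_Y([z,y])\le4(s+M)<d(z,x)$. So $[z,x]$ contains a point $y_0\in N_M(Y)$. Now $x\in[y_0,y]$, and Lemma 2(b) gives $d(x,Y)\le5M$. ∎

### The upper bound

Let $\mathcal F$ be the given finite family. There are two cases.

*Case 1: some $A,B\in\mathcal F$ have $d(A,B)>10M$.* Then $D>10M$. Choose $z$ within $s=D/2+M$ of both $A$ and $B$. No point is within $5M$ of both sets, so Lemma 5 shows that
$$d(z,T)\le\kappa(3D+20M)\qquad\text{for every }T\in\mathcal F .$$

To improve this radius, we project to the farthest set, as in the usual argument for hyperbolic spaces. Choose $T\in\mathcal F$ farthest from $z$, and let $[z,t]$ be an approach to $T$. We have $\kappa/(Q-1)\le2/(Q-2)$ and $1/(Q-2)\le\kappa/2$. So Lemma 4(a) gives, for every $Y\in\mathcal F$,
$$d(t,Y)\le D+\frac{13D+80M}{Q-2}+10M\le D+\frac{13D}{Q-2}+50\kappa M\le R(D).$$

*Case 2: all pairwise distances in $\mathcal F$ are at most $10M$.* Here we use Lemma 5 with $10M$ in place of $D$. Choose a maximal subfamily $\mathcal S\subset\mathcal F$ whose $5M$-neighbourhoods have a common point $z$. If $\mathcal S=\mathcal F$ we are done. Otherwise fix $T\in\mathcal F\setminus\mathcal S$.

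There is a point $z'$ within $46\kappa M$ of every member of $\mathcal S\cup\{T\}$. Indeed, if $d(z,T)\le46\kappa M$, take $z'=z$. If not, take the point given by Lemma 5 with $s=5M$.

Suppose that some $T'\in\mathcal F$ has $d(z',T')>\kappa(184\kappa M+26M)$. Apply Lemma 5 to $z'$ and $T'$ with $s=46\kappa M$. It gives a point within $5M$ of every member of $\mathcal S\cup\{T\}$, contradicting maximality. Hence $z'$ is within $210\kappa^2M\le R(D)$ of every member of $\mathcal F$.

### The lower bounds

Now let $Q\ge1$ be arbitrary. On a circle of length $3(L+D)$, take three closed arcs of length $L$ separated by gaps of length $D$. The arcs are pairwise at distance $D$, and every point of the circle is at distance at least $D+L/2$ from one of them.

Suppose that $2L+3D>QL+1$. Then a $Q$-efficient path cannot leave an arc at one end and next return at the other. An excursion that returns to the same end has length at most $1$. So each arc is $(Q,1)$-Morse.

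If $Q\le2$, we may take $D=1$ and $L$ arbitrarily large, so no bound on the radius exists. If $Q>2$, take $D$ large and $L=(3D-2)/(Q-2)$. The radius must then be at least
$$D+\frac{3D-2}{2(Q-2)}.$$
This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Each set $gH_io$ is $(Q,M)$-Morse. By properness, distances from points to these sets are attained. Each element of $G$ lies in exactly one left coset of each $H_i$. Therefore:

$(*)$ At most $l\beta(r)$ cosets come within distance $r$ of any given point of $X$.

**(1)** As in [GMRS], we find a point near all the cosets. Let $Y_1,\dots,Y_n$ be the orbits of distinct cosets whose stabilizers have infinite intersection $K$. Put $s=\max_j d(o,Y_j)$. The group $K$ preserves each $Y_j$, so $d(go,Y_j)\le s$ for all $g\in K$. By Lemma 2(a), a geodesic $\gamma=[o,go]$ satisfies
$$\operatorname{out}_{Y_j}(\gamma)\le\frac{4Qs}{Q-1}\qquad(j=1,\dots,n).$$
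By properness we can choose $g\in K$ with $|\gamma|>4nQs/(Q-1)$. Then some point of $\gamma$ lies in every $N_M(Y_j)$, and $(*)$ gives $n\le l\beta(M)$.

**(2)** The packing bound follows from Theorem A and $(*)$. The argument for (1) with $n=2$ shows that two cosets whose stabilizers have infinite intersection are at distance at most $2M$. So the width is at most $\operatorname{Pack}(2M)$.

**(3)** Morse subgroups satisfy the hypothesis for every $Q$, with $M$ depending on $Q$. Given $\varepsilon>0$, take $Q=2+13/\varepsilon$. Then $R(D)=(1+\varepsilon)D+C_\varepsilon$, with $C_\varepsilon$ independent of $D$. Let $\varepsilon\to0$ sufficiently slowly as $D\to\infty$. ∎

The argument for (3) also shows that Morse subsets with a common Morse gauge, in any geodesic space, satisfy Theorem A with radius $D+o(D)$. The error term depends only on the gauge.

## 5. Proof of Theorem C

For part (1), take $H=\mathbb Z\times\{0\}$ in the standard Cayley graph of $\mathbb Z^2$. An excursion from the horizontal axis with distinct endpoints $x,x'$ has length at least $d(x,x')+2$, so it is not $1$-efficient. A $1$-efficient excursion with equal endpoints has length at most $1$. Thus $H$ is $(1,1)$-Morse. It is infinite, normal and of infinite index, so its height is infinite. Theorem B(1) now gives $\mu(H)=1$.

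For the other parts we need a way to bound $\mu$ from below.

**Lemma 6.** *Let $X$ be a connected graph, and let $Z$ be a subgraph that contains $Y$ and lies in a bounded neighbourhood of $Y$. Let $q>1$ and $C\ge0$. Suppose that every embedded edge path $p$ meeting $Z$ exactly in its endpoints $x,x'$ satisfies $d(x,x')\le|p|/q+C$. Then $\mu(Y)\ge q$.*

*Proof.* Let $1\le Q<q$, and take a $Q$-efficient path with endpoints in $Y$. Let $\sigma$ be a subpath with endpoints $x,x'\in Z$ and interior outside $Z$. Either $x=x'$, or the image of $\sigma$ contains an edge path $p$ as in the statement, with $|p|\le|\sigma|$. In both cases $|\sigma|\le Q(|\sigma|/q+C)+1$. Since $Q<q$, this bounds $|\sigma|$ uniformly. ∎

### 5.1 Graphical small cancellation

Let $\Gamma$ be a graph with oriented edges labelled by $a,b,t$. Assume that the labelling is *reduced*, meaning that paths without backtracking have freely reduced labels. Put
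$$G(\Gamma)=\langle a,b,t\mid\text{labels of simple closed paths in }\Gamma\rangle .$$
A *piece* is a path without backtracking whose label is also the label of a different path in $\Gamma$. Suppose that every piece in a simple closed path $r$ has length less than $|r|/6$. We use two standard facts.

**(SC1)** Every label-preserving map from a component of $\Gamma$ to the Cayley graph of $G(\Gamma)$ is an isometric embedding [GS, Lemma 2.15].

**(SC2)** Let $w$ be a nonempty cyclically reduced word that is trivial in $G(\Gamma)$. Then there is a simple closed path $ss'$ in $\Gamma$ such that $s'$ is a concatenation of at most three pieces and the label of $s$ is a subword of a cyclic permutation of $w$.

Statement (SC2) is Greendlinger's lemma. By [Gr, Lemma 2.13], or [GS, Lemma 2.4], $w$ bounds a diagram whose faces are labelled by simple closed paths and whose interior arcs are pieces. The classical lemma for such diagrams [LS, §V.4] then applies.

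### 5.2 The construction

Fix $k\ge3$. Let $\Lambda_1,\Lambda_2,\dots$ be finite connected simplicial graphs of girth $k$ and diameter at most $k-2$. We will use $k$-cycles and, for $k=3$, complete graphs. A *half-edge* is a pair $(v,e)$ where $v$ is an endpoint of the edge $e$. Let $m_n$ be the number of half-edges of $\Lambda_n$.

Choose integers $N_n\ge1200\,n\,m_n$ with $N_{n+1}\ge2N_n$, and put
$$L_n=2400\,nN_n,\qquad P_n=24N_n,\qquad \delta_n=\frac{P_n}{L_n}=\frac1{100n}.$$
Assign to the half-edges of $\Lambda_n$ disjoint blocks of $1200n$ consecutive integers in $(N_n,2N_n]$. If $(v,e)$ has the block $\{i+1,\dots,i+1200n\}$, let $u_{v,e}$ be the prefix of length $L_n/2$ of
$$ba^{i+1}ba^{i+2}\cdots ba^{i+1200n}.$$
Every subword of $u_{v,e}$ of length $P_n/4=6N_n$ contains some $ba^jb$. It therefore occurs in only one of our words, over all $n$, and at only one position.

For a vertex $v$ of $\Lambda_n$, let $S_v$ be the rooted labelled tree of all prefixes of the words $u_{v,e}$. Its leaves are these words. Two of them have a common prefix of length less than $P_n/4$, so their distance lies in $[L_n-P_n,L_n]$.

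Orient the edges of $\Lambda_n$ arbitrarily. For each edge $e$ from $v$ to $v'$, add a $t$-edge from the leaf $u_{v,e}$ of $S_v$ to the leaf $u_{v',e}$ of $S_{v'}$. Call the resulting graph $\Gamma_n$, and put $\Gamma=\bigsqcup_n\Gamma_n$. The labelling is reduced.

A simple closed path in $\Gamma_n$ alternates between $t$-edges and leaf-to-leaf paths in the trees. We call the latter its *sides*. The path projects to a closed path in $\Lambda_n$ with no repeated edge. Hence it has at least $k$ sides, and at most a fraction $1/k$ of them lie in any one tree.

*Pieces in $\Gamma_n$ have length at most $P_n$.* To see this, take a path of length $P_n+1$ without backtracking. It contains at most one $t$-edge, so it has a subpath of length $P_n/2$ in a tree. That subpath contains one of length $P_n/4$ running monotonically toward or away from the root. Every path in $\Gamma$ with a positive label in $a,b$ lies on a root-to-leaf path. So, by the uniqueness of subwords, the monotone subpath is the only path in $\Gamma$ with its label. Since the labelling is reduced, the same holds for the original path.

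Simple closed paths in $\Gamma_n$ have length at least $3(L_n-P_n)>12P_n$, so (SC1) and (SC2) apply.

Let $G_0=G(\Gamma)$, with Cayley graph $X_0$. Let $H_0=\langle a,b\rangle$, and let $T_0\subset X_0$ consist of the vertices in $H_0$ and the $a$- and $b$-edges between them. A *relator cycle of level $n$* is the image in $X_0$ of a simple closed path under a label-preserving map $\Gamma_n\to X_0$. Each of its sides is either contained in $T_0$ or disjoint from it.

**Lemma 7.** *The group $H_0$ is free on $a,b$, and $t\notin H_0$. A relator cycle with $j$ sides in $T_0$ has at least $(k-1)j$ other sides.*

*Proof.* In (SC2) we have $|s'|\le3P_n<L_n-P_n$, so $s'$ contains at most one $t$-edge. Hence every nonempty freely reduced word that is trivial in $G_0$ contains at least $k-1\ge2$ letters $t^{\pm1}$. This proves the first sentence.

Two distinct trees of $\Gamma_n$ are joined by a path without backtracking that begins and ends with a $t$-edge and has at most $k-2$ such edges. Suppose that a label-preserving map sent both trees into $T_0$. Appending a reduced word in $a,b$ to the label of this path would give a nonempty reduced trivial word with at most $k-2$ letters $t^{\pm1}$, which is impossible. So all sides in $T_0$ come from one tree, and they form at most a fraction $1/k$ of all the sides. ∎

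### 5.3 Paths that avoid $H_0$

We use a weighted form of Dehn's algorithm. Let $\phi$ assign a weight in $[0,2]$ to each unoriented edge of $X_0$, with weight $0$ on $T_0$. For an edge path $p$, let $\phi(p)$ be its total weight, counted with multiplicity. For a relator cycle $r$, let $|r|_0$ be the number of its edges in $T_0$.

**Lemma 8.** *Let $q>0$. Suppose that, for all $n$, every relator cycle $r$ of level $n$ satisfies*
$$\phi(r)-12P_n\ge q\,|r|_0. \tag{1}$$
*Then every edge path $p$ with endpoints $h,h'\in H_0$ and no edge in $T_0$ satisfies $\phi(p)\ge q\,d(h,h')$.*

*Proof.* For a closed edge path $w$, let $\operatorname{odd}(w)$ be the number of edges of $T_0$ that $w$ traverses an odd number of times. We show by induction on $|w|$ that $\phi(w)\ge q\operatorname{odd}(w)$.

Removing a backtrack preserves $\operatorname{odd}$ and does not increase $\phi$. So we may assume that the label of $w$ is nonempty and cyclically reduced. By (SC2), after a cyclic shift we have $w=sw'$, where $r=ss'$ is a relator cycle of some level $n$ and $|s'|\le3P_n<|s|$. The closed path $w''=(s')^{-1}w'$ is shorter than $w$. Modulo $2$, the edges of $w$ are the sum of those of $w''$ and those of $r$. Since $2\phi(s')\le12P_n$,
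$$\phi(w)=\phi(w'')+\phi(r)-2\phi(s')\ge q\operatorname{odd}(w'')+q|r|_0\ge q\operatorname{odd}(w).$$

Now close up $p$ by the embedded path in $T_0$ from $h'$ to $h$. The resulting closed path $w$ has $\phi(w)=\phi(p)$ and $\operatorname{odd}(w)\ge d(h,h')$. ∎

**Lemma 9.**

(a) *Every edge path $p$ with endpoints $h,h'\in H_0$ and no edge in $T_0$ has $|p|\ge\frac32d(h,h')$.*

(b) *For each $q$ with $1<q<k-1$ there is an integer $m\ge1$ with the following property. Let $Z_0$ be the full subgraph of $X_0$ on the vertices within distance $m$ of $H_0$. Every edge path $p$ with endpoints $x,x'\in Z_0$ and no edge in $Z_0$ satisfies $d(x,x')\le|p|/q+6m$.*

*Proof.* In both parts the weights off $T_0$ will be at least $1$. Then (1) holds for cycles with no side in $T_0$, because $|r|>12P_n$. If $r$ has level $n$ and has $j\ge1$ sides in $T_0$, then $|r|_0\le jL_n$, and Lemma 7 gives
$$\phi(r)-12P_n\ge\big((k-1)(1-\delta_n)-12\delta_n\big)\,jL_n. \tag{2}$$

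(a) Give weight $1$ to every edge off $T_0$. Since $\delta_n\le0.01$, the coefficient in (2) is at least $1.86$. Apply Lemma 8 with $q=3/2$.

(b) Choose $n_0$ so that the coefficient in (2) is at least $q$ for all $n>n_0$. Choose $m\ge1$ larger than the number of edges of each $\Gamma_n$ with $n\le n_0$. Give weight $2$ to the edges of $Z_0$ not in $T_0$, and weight $1$ to the edges not in $Z_0$.

For $n>n_0$, condition (1) follows from (2). A cycle of level $n\le n_0$ with $j\ge1$ sides in $T_0$ lies entirely in $Z_0$, so
$$\phi(r)-12P_n\ge\big(1.98(k-1)-0.12\big)jL_n\ge q\,|r|_0 .$$
Thus Lemma 8 applies.

Extend $p$ at both ends by shortest paths to points $h,h'\in H_0$. The extended path has no edge in $T_0$ and has weight at most $|p|+4m$. Hence
$$d(x,x')\le2m+\frac{|p|+4m}{q}\le\frac{|p|}{q}+6m .\qquad∎$$

### 5.4 Proof of Theorem C(3)

Let every $\Lambda_n$ be a $k$-cycle. Its diameter is $\lfloor k/2\rfloor\le k-2$, as required. Lemmas 6 and 9(b) give $\mu(H_0)\ge k-1$.

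For the reverse inequality, fix $Q>k-1$. The graph $\Gamma_n$ is a cycle with trees attached. By (SC1), this cycle embeds isometrically in $X_0$. Place it with one side $\alpha$ in $T_0$, and let $\alpha'$ be the complementary arc. By Lemma 7, $\alpha'$ has no edge in $T_0$.

We have $|\alpha|\ge(1-\delta_n)L_n$ and $|\alpha'|\le(k-1)L_n+k$, so $|\alpha'|\le Q|\alpha|$ for large $n$. The endpoints of a subarc $\sigma$ of $\alpha'$ are at distance at least $\min\{|\sigma|,|\alpha|\}$. Hence $\alpha'$ is $Q$-efficient for large $n$.

Let $h$ be an endpoint of $\alpha'$, and let $x$ be the vertex at distance $\ell=L_n/2$ from $h$ along $\alpha'$. Then $d(h,x)=\ell$. Let $h'\in H_0$ be nearest to $x$, and put $\rho=d(x,h')$. Apply Lemma 9(a) to the path that follows $\alpha'$ from $h$ to $x$ and then a geodesic to $h'$:
$$\ell+\rho\ge\tfrac32\,d(h,h')\ge\tfrac32(\ell-\rho).$$
Thus $\rho\ge\ell/5$, which tends to infinity with $n$. So $H_0$ is not $(Q,M)$-Morse for any $M$, and $\mu(H_0)=k-1$. ∎

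### 5.5 Proof of Theorem C(2)

Take $k=3$, and let $\Lambda_n$ be the complete graph on $n+2$ vertices. Put
$$G=G_0*\langle c\rangle,\qquad H=\langle a,\,b,\,c,\,tct^{-1}\rangle,$$
where $c$ has infinite order. Let $X$ be the Cayley graph of $G$ with respect to $a,b,t,c$. The retraction $G\to G_0$ that kills $c$ sends $H$ onto $H_0$. So $H\cap G_0=H_0$, and in particular $t\notin H$.

*The group $H$ is free of rank four.* Write a reduced word of $H_0*\langle c\rangle*\langle tct^{-1}\rangle$ in terms of $G_0*\langle c\rangle$. Consecutive powers of $c$ are separated by elements of $H_0\setminus\{1\}$, $H_0t$, $t^{-1}H_0$ or $t^{-1}(H_0\setminus\{1\})t$. All of these are nontrivial. So $H$ is this free product.

*Finite width and bounded packing fail.* Map $\Gamma_n$ into $X_0$, and let $g_v$ be the image of the root of $S_v$. For $v\ne v'$ we have $g_v^{-1}g_{v'}\in H_0t^{\pm1}H_0$. So the $n+2$ cosets $g_vH$ are distinct and pairwise at distance $1$. The stabilizers of any two of them intersect in a conjugate of $H\cap tHt^{-1}$, which contains the infinite group $\langle tct^{-1}\rangle$. Since $n$ is arbitrary, both the width and $\operatorname{Pack}(1)$ are infinite.

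*The exponent is $2$.* Fix $1<q<2$, and take $m$ and $Z_0$ from Lemma 9(b). Note that $1,t\in Z_0$. Let $Z'$ be the union of $Z_0$ and the two $c$-edges from $1$ to $c$ and from $t$ to $tc=(tct^{-1})t$. Put $Z=HZ'$.

The graph $Z'$ is connected and meets its translate by each of the four generators of $H$. So $Z$ is connected. It contains $H$ and lies in a bounded neighbourhood of $H$.

The graph $X$ consists of disjoint copies $gX_0$ joined by $c$-edges, and each $c$-edge separates $X$. All vertices of $Z$ lie in $HZ_0$, and $H\cap G_0=H_0$ preserves $Z_0$. Hence $Z$ meets only the copies $hX_0$ with $h\in H$, and $Z\cap hX_0=hZ_0$.

Let $p$ be an embedded edge path that meets $Z$ exactly in its endpoints $x\ne x'$. Closing it up by an embedded path in $Z$ gives a simple cycle, which cannot contain a separating edge. So $p$ lies in one copy $hX_0$. Lemma 9(b), applied to $h^{-1}p$, gives $d(x,x')\le|p|/q+6m$. By Lemma 6, $\mu(H)\ge q$.

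Thus $\mu(H)\ge2$. Since $H$ has infinite width, Theorem B(2) gives $\mu(H)=2$. Theorem B(1) shows that $H$ has finite height. ∎
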